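\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{remark}[thm]{Remark}
\def\G{\mathcal G}\def\V{\mathcal V}\def\D{\mathcal D}\def\LL{\mathcal L}
\def\X{\mathcal X}\def\Y{\mathcal Y}\def\J{\mathbf J}
\def\ex{\mathbb E}\def\pr{\mathbb P}\def\eps{\epsilon}
\DeclareMathOperator{\var}{Var}
\DeclareMathOperator{\cov}{Cov}
\DeclareMathOperator{\cyc}{cyc}
\title{The rate of normal approximation for the number of perfect matchings of random regular graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We prove that for even $n$ and all $3\le d\le n-3$, the standardised number of perfect matchings in $\G(n,d)$ is within Kolmogorov distance $O(\min\{d,n-d\}^{-3/2})$ of the normal distribution. Gao had proved asymptotic normality, without a rate, for $d\to\infty$ with $d=O(n^{1/7}/\log n)$.

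Our bound has the exact order unless $d/n$ approaches one exceptional density $p_0\approx0.0404$, at which the convergence is strictly faster. For $d/n$ bounded away from $0$ and $1$ we also obtain an Edgeworth expansion.
\end{abstract}

\section{Introduction}

Let $n$ be even, let $G\sim\G(n,d)$ be a uniformly random $d$-regular graph on $[n]$, and let $Y$ count its perfect matchings. This paper determines how close $Y$ is to being normally distributed.

\subsection{The number of perfect matchings}

For constant $d\ge3$, Bollob\'as and McKay~\cite{BM} found the first two moments of $Y$. Janson~\cite{J95} used the small subgraph conditioning method of Robinson and Wormald to show that
\[
\frac{Y}{\ex Y}\xrightarrow{d}\prod_{k\ge3}(1+\delta_k)^{Z_k}e^{-\lambda_k\delta_k},\qquad
\lambda_k=\frac{(d-1)^k}{2k},\quad \delta_k=\frac{(-1)^k}{(d-1)^k},
\]
where the $Z_k$ are independent Poisson variables with means $\lambda_k$. Adler and Haber~\cite{AH} recently extended this to regular factors of any degree.

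Growing degrees were first treated by Gao~\cite{Gao}. Projecting $Y$ on the number of triangles, in the manner of Janson~\cite{J94}, she proved that $Y$ is asymptotically normal when $d\to\infty$ and $d=O(n^{1/7}/\log n)$. She conjectured the same whenever $\min\{d,n-d\}\to\infty$. Hollom, Lichev, Mond, Portier and Wang~\cite{HLMPW} refined the concentration of $Y$ for $d\le n^{1/10}$. For dense regular graphs, Sah and Sawhney~\cite{SS22} proved central limit theorems for subgraphs of fixed size. We know of no earlier rate of convergence for $Y$.

Let $\Phi$ be the standard normal distribution function, and put
\[
m=\min\{d,n-1-d\},\qquad p=\frac d{n-1},\qquad q=1-p,
\]
\[
\hat Y=\frac{Y-\ex Y}{\sqrt{\var Y}},\qquad \Delta=\sup_y|\pr(\hat Y\le y)-\Phi(y)|.
\]

\begin{thm}\label{thm:main}
If $n$ is even and $3\le d\le n-3$, then $\Delta=O(m^{-3/2})$. If also $m\to\infty$, then $\var Y\sim q^3(\ex Y)^2/(6d^3)$.
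\end{thm}

For $d\ge n-2$ the variable $Y$ is constant. Whether the rate in Theorem~\ref{thm:main} is attained depends on the polynomial
\[
\psi(p)=q^3+18pq^2-2(q-p)^3=33p^3-57p^2+27p-1,
\]
which has a single real root $p_0\approx0.0404$. Define $\gamma=\sqrt{3/2}\,\psi(p)(npq)^{-3/2}$.

\begin{thm}\label{thm:sharp}
Let $n$ be even and $3\le d\le n-3$.

(a) If $p$ is bounded away from $p_0$, then $\Delta=\Theta(m^{-3/2})$.

(b) If $p$ is bounded away from $0$ and $1$, then uniformly in $y$,
\[
\pr(\hat Y\le y)=\Phi(y)-\frac\gamma6(y^2-1)\Phi'(y)+o(n^{-3/2}).
\]
In particular $\Delta=(|\psi(p)|+o(1))(npq)^{-3/2}/(4\sqrt{3\pi})$, which is $o(m^{-3/2})$ when $p\to p_0$.
\end{thm}

\begin{remark}
It follows that $Y$ is asymptotically normal if and only if $m\to\infty$. This contains the case of perfect matchings in Gao's conjecture. The three terms of $\psi$ come, in order, from passing from $\log Y$ to $Y$, from the dependence between triangles and $4$-cycles, and from the skewness of the triangle count.
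\end{remark}

\subsection{The method}

For very small $d$ we combine Gao's second moment calculation with a projection on more cycle counts. The main work is for $m\ge n^\eps$, and it has three parts.

First we expand $\log Y$ in centred subgraph counts, for every regular graph with a sufficiently large spectral gap. Expansions of this kind for permanents of dense matrices appear in McCullagh~\cite{McC} and Anwar~\cite{Anw}. To reach sparse graphs we use alternating paths, as in~\cite{ENO,GJ}, and a contraction argument in the spirit of Liebenau and Wormald~\cite{LW}.

Next we study the characteristic function of the resulting polynomial at low frequencies by Stein's method, with switchings as exchangeable pairs. Switchings were used in related ways in~\cite{Joh,BHKY}. The differential equation for the characteristic function goes back to Tikhomirov~\cite{Tik}, and the iteration of the operator $\Gamma$ to Nourdin and Peccati~\cite{NP}. Finally, we treat high frequencies by adapting the decoupling method of Berkowitz~\cite{Ber} and Sah and Sawhney~\cite{SS20}.

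Asymptotics are as $n\to\infty$. Throughout, $\eps>0$ is a sufficiently small absolute constant, and implied constants may depend on $\eps$ and on other fixed parameters. An event holds \emph{with overwhelming probability} (w.o.p.) if it fails with probability $O(n^{-K})$ for every fixed $K$. We write $X=O_*(y)$ if $\|X\|_k=O(y)$ for every fixed $k$, and $\bar X=X-\ex X$. Set
\[
s=\sqrt{npq},\qquad \tau=(q-p)/s,\qquad \eta=s/d .
\]
Then $s^2=\Theta(m)$, $1/n\le s^{-2}$, $|\tau|\le1/s$ and $\eta=(1+O(1/n))q/s$.

\section{Proofs of Theorems~\ref{thm:main} and~\ref{thm:sharp}}

We reduce both theorems to the following two approximations of $\hat Y$.

\begin{thm}\label{thm:approx}
Suppose that $m\ge n^\eps$, or that $d\to\infty$ and $d\le n^\eps$. There are a random variable $F=O_*(1)$, with mean $0$ and variance $1$, and numbers $\sigma>0$ and $\kappa$ with
\[
\sigma^2\sim q^3/(6d^3)\sim\var Y/(\ex Y)^2,\qquad \kappa+3\sigma=\gamma+o(s^{-3}),
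\]
such that the following hold.

(a) $\pr\big(|\hat Y-F-\sigma(F^2-1)/2|>s^{-13/4}\big)=o(s^{-3})$.

(b) $\ex e^{itF}=e^{-t^2/2}(1+\kappa(it)^3/6)+o(s^{-3})$ uniformly for $|t|\le1$.

(c) $\pr(F\le y)=\Phi(y)-\kappa(y^2-1)\Phi'(y)/6+O(s^{-3})$ uniformly in $y$. The error is $o(s^{-3})$ if $pq=\Omega(1)$.
\end{thm}

\begin{thm}\label{thm:co}
Suppose $2\le r=n-1-d\le n^\eps$. Let $X$ count the triangles in the complement of $G$, and let $\lambda=(r-1)^3/6$. Then $\var Y\sim\lambda d^{-6}(\ex Y)^2$ and $\|\hat Y-(X-\lambda)/\sqrt\lambda\|_2=O(n^{-1/2})$.
\end{thm}

We also need two known results. The first is from~\cite[Section 3.4 and the Appendix]{Gao}, taken before the expansion in powers of $1/d$. The second is due to Johnson~\cite[Section 3]{Joh}. Let $X_k$ count the $k$-cycles of $G$.

\begin{thm}\label{thm:known}
(a) If $3\le d=o(n^{1/3})$, then
\[
\frac{\ex Y^2}{(\ex Y)^2}=\Big(1+O\Big(\frac{d^3}n+\sqrt{\frac dn}\log^3n\Big)\Big)\sqrt{\frac{d-1}{d-2}}\,e^{-\frac{2d-1}{4(d-1)^2}},
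\]
and the product of the last two factors equals $\exp(\sum_{k\ge3}\lambda_k\delta_k^2)$.

(b) For $d,k\ge3$, the total variation distance between $(X_3,\dots,X_k)$ and $(Z_3,\dots,Z_k)$ is $O((d-1)^{2k-1}/n)$.
\end{thm}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:sharp}]
Passing to subsequences, we may assume that $d$ is constant, or that Theorem~\ref{thm:co} applies, or that Theorem~\ref{thm:approx} applies.

If $d$ is constant, then $\var Y=\Theta((\ex Y)^2)$ by Theorem~\ref{thm:known}(a). Since $Y\ge0$, we get $\Delta\ge\Phi(-\ex Y/\sqrt{\var Y})=\Omega(1)$.

In the setting of Theorem~\ref{thm:co}, $\hat Y$ is within $n^{-1/4}$ of $(X-\lambda)/\sqrt\lambda$ with probability $1-O(n^{-1/2})$. Theorem~\ref{thm:known}(b) and the Berry--Esseen bound for the Poisson distribution give $\Delta=O(\lambda^{-1/2})$; this is trivial for $r=2$. As $X$ is an integer, some interval in $[-3,3]$ of length $\lambda^{-1/2}/2$ contains $\hat Y$ with probability $O(n^{-1/2})$. Hence $\Delta=\Omega(\lambda^{-1/2})$.

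Now suppose Theorem~\ref{thm:approx} applies. We have $\sigma,\kappa=O(s^{-3})$ and $\pr(|F|>\sqrt s)=o(s^{-3})$. The map $y\mapsto y+\sigma(y^2-1)/2$ is increasing on $[-\sqrt s,\sqrt s]$, with inverse $y-\sigma(y^2-1)/2+o(s^{-3})$. So (a) and (c) give
\[
\pr(\hat Y\le y)=\Phi(y)-\frac{\kappa+3\sigma}6(y^2-1)\Phi'(y)+O(s^{-3})
\]
for $|y|\le\sqrt s/2$, with error $o(s^{-3})$ if $pq=\Omega(1)$. For larger $|y|$, both tails are $o(s^{-3})$. This proves Theorem~\ref{thm:main} and Theorem~\ref{thm:sharp}(b).

For the lower bound let $Z$ be standard normal. Fix a real Schwartz function $h$ with $\ex h'''(Z)\ne0$ whose Fourier transform is supported in $[-1,1]$. By (a),
\[
\ex h(\hat Y)=\ex h(F)+\tfrac\sigma2\ex[h'(F)(F^2-1)]+o(s^{-3}).
\]
The last expectation tends to $\ex[h'(Z)(Z^2-1)]=\ex h'''(Z)$. By (b), therefore,
\[
\ex h(\hat Y)-\ex h(Z)=\tfrac\gamma6\,\ex h'''(Z)+o(s^{-3}).
\]
The left side has absolute value at most $\Delta\int|h'|$, and Theorem~\ref{thm:sharp}(a) follows.
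\end{proof}

\section{Proofs of Theorems~\ref{thm:approx} and~\ref{thm:co}}

Let $A$ be the adjacency matrix of $G$, let $\J$ be the all-ones matrix, and put $W=(A-p(\J-I))/s$. The rows of $W$ sum to zero, and for every edge $e$ of $K_n$,
\begin{equation}\label{square}
W_e^2=\tau W_e+1/n .
\end{equation}
For $H\subseteq K_n$ write $W^H=\prod_{e\in H}W_e$. We use $v(H)$, $e(H)$ and $c(H)$ for the numbers of vertices, edges and components.

\subsection{Subgraph probabilities and the spectral gap}

The following is a special case of a theorem of Gao and Ohapkin~\cite[Theorem 1]{GO}.

\begin{thm}\label{thm:GO}
Let $d=o(n)$. Let $H$ have degrees $d^H_u\le d$, with $dn-2e(H)=\Omega(dn)$. For $uv\notin H$,
\[
\pr(uv\in G\mid H\subseteq G)=(1+O(d/n))\frac{(d-d_u^H)(d-d_v^H)}{dn-2e(H)}.
\]
\end{thm}

For large $d$ an upper bound will be enough.

\begin{lemma}\label{lem:crude}
Let $d\ge n^\eps$. Suppose that $H_0$ has maximum degree at most $4$, and that $H$ is edge-disjoint from $H_0$ with $e(H)=o(dn)$. Then $\pr(H\subseteq G\mid H_0\subseteq G)\le(10p)^{e(H)}$.
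\end{lemma}

\begin{proof}
We may assume $d<n/10$. Let $G\supseteq H_0\cup H$ and $ab\in H$. Choose an ordered edge $cc'$ of $G$ outside $H_0\cup H$, with $c$ and $c'$ outside the closed neighbourhoods of $a$ and $b$ respectively. Replace $ab,cc'$ by $ac,bc'$. There are at least $dn-2e(H)-4n-2d(d+1)\ge dn/2$ choices, and each resulting graph arises at most $d^2$ times. Now use induction on $e(H)$.
\end{proof}

Put $\theta=n^{-\eps/20}$, and call $G$ \emph{good} if $\eta W$ has operator norm at most $\theta$. Let $\pr^*$ be the distribution on $d$-regular graphs proportional to $Y^4$.

\begin{lemma}\label{lem:good}
If $d\ge n^\eps$, then $G$ is good w.o.p., under both $\pr$ and $\pr^*$.
\end{lemma}

\begin{proof}
Let $c=\eps/10$ and $\alpha=dn^{-c}$. As in~\cite{BL}, it suffices to show that
\begin{equation}\label{disc}
|1_S^{\top}(sW)1_T|=O(\alpha\sqrt{|S||T|})\quad\mbox{for all $S,T$ with $|S|\le|T|$}.
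\end{equation}
Indeed, a unit vector with entries $y_1\ge y_2\ge\dots\ge0$ is a combination $\sum b_S1_S$ with $b_S\ge0$ and $\sum b_S\sqrt{|S|}=\sum y_i(\sqrt i-\sqrt{i-1})=O(\sqrt{\log n})$. So \eqref{disc} gives $\|sW\|=O(\alpha\log n)$.

If $|T|\ge n^{2c}|S|$, then \eqref{disc} holds because its left side is $O(d|S|)$. Assume from now on that $|T|<n^{2c}|S|$.

Suppose $|T|\le n^{1-c}$. Then $p|S||T|=O(\alpha\sqrt{|S||T|})$, so we only need to bound the number of edges between $S$ and $T$. Condition on $H_0\subseteq G$, with $H_0$ as in Lemma~\ref{lem:crude}; it contributes at most $4|S|$ edges. Let $k=\lceil C\alpha\sqrt{|S||T|}\rceil$ with $C$ large. The probability of $k$ further edges is at most $\binom{|S||T|}k(10p)^k\le e^{-k}$. As $k\ge n^{c}|T|$, a union bound applies. This covers $\pr^*$ as well, which is a mixture of such conditional distributions with $H_0$ a union of four perfect matchings.

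Suppose $|T|>n^{1-c}$. By Bernstein's inequality, \eqref{disc} fails for some such pair in the binomial graph $\G(n,p)$ with probability at most $\exp(-n^{1+6c})$. That graph is $d$-regular with probability $e^{-O(n\log n)}$, because the regular sequence is the most likely degree sequence with sum $dn$. (For two vertices, fix everything except how the symmetric difference of their neighbourhoods is divided between them, and use the unimodality of binomial coefficients.) So the failure probability under $\pr$ is at most $\exp(-n^{1+5c})$. This remains negligible under $\pr^*$: we have $Y\le n^n$, and $\ex Y^4\ge1/2$ because good graphs have $Y\ge1$ by the deterministic Theorem~\ref{thm:expansion} below.
\end{proof}

\subsection{Graph sums}

For a loopless multigraph $H$ of bounded size, define
\[
T_H=\sum_{\phi}\prod_{uv\in E(H)}W_{\phi(u)\phi(v)},\qquad U_H=n^{1-c(H)}T_H,
\]
where $\phi$ runs over the injections $V(H)\to[n]$. For the cycle $C_k$ put $T_k=T_{C_k}/(2k)$. By regularity, $s^3T_3-X_3$ is a constant. Let $\cyc(H)$ be the cyclomatic number of the underlying simple graph of $H$. A \emph{core} is a nonempty simple graph of minimum degree at least $2$. Three rules simplify $U_H$.

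\begin{itemize}
\item[(R1)] If $w$ is isolated, then $U_H=(1-(v(H)-1)/n)U_{H-w}$. The empty graph gives $U_\emptyset=n$.
\item[(R2)] Let $e$ be a multiple edge, and let $H'$ and $H''$ arise by deleting one and two copies of it. By \eqref{square}, $U_H=\tau U_{H'}+n^{c(H'')-c(H)-1}U_{H''}$.
\item[(R3)] Let $\ell$ have degree one and neighbour $u$, and let $H_w$ arise by identifying $\ell$ with $w$. As row $u$ of $W$ sums to zero, $U_H=-\sum_{w\ne u,\ell}n^{c(H_w)-c(H)}U_{H_w}$.
\end{itemize}

Each rule lowers $v(H)+e(H)$, and $\cyc$ drops only in terms with a factor $1/n$. Each rule is also invariant under $(W,\tau)\mapsto(-W,-\tau)$. This proves the next lemma.

\begin{lemma}\label{lem:reduce}
We have $U_H=\mathrm{const}+\sum_J\alpha_JU_J$, summed over cores with $e(J)\le e(H)$. Each $\alpha_J$ is a polynomial in $\tau$ and $1/n$ whose parity in $\tau$ is that of $e(H)-e(J)$. It is divisible by $1/n$ if $\cyc(J)<\cyc(H)$.
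\end{lemma}

The next three results are proved in Sections~\ref{sec:expansion}--\ref{sec:cf}.

\begin{thm}\label{thm:expansion}
Let $n^\eps\le d\le n-3$. There are numbers $L_0$ and $\beta_J$, depending only on $n$ and $d$, such that every good graph satisfies
\[
\log Y=L_0+\sum_J\beta_JU_J+O(n^{-6}).
\]
Here $J$ runs over the cores of at most some fixed size, $\beta_J=O(\eta^{e(J)})$, and $\beta_{C_k}=(1+O(\eta))(-\eta)^k/(2k)$ for $k=3,4$. Moreover, each edge of a good graph lies in $O(Y/d)$ perfect matchings.
\end{thm}

\begin{lemma}\label{lem:moments}
Let $m\ge n^\eps$, and let $H$ be a fixed simple graph with $e$ edges.

(a) $n^e\,\ex W^H=(-1)^{\lfloor e/2\rfloor}\mu(H)+O(1/s)$, where $\mu(H)$ counts the partitions of $E(H)$ into pairs of adjacent edges.

(b) Let $H$ be a core. Restrict the sum $T_H$ by requiring each $\phi(v)$ to lie in a given set of size at most $\rho_vn$, where $\rho_v\le1$. The restricted sum is $O_*\big(s^{v(H)-e}\prod_v(\sqrt{\rho_v}+1/s)\big)$.
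\end{lemma}

In particular, for a core $J$ we have $U_J=O_*(1)$, and $U_J=O_*(1/s)$ if $\cyc(J)\ge2$.

\begin{thm}\label{thm:cf}
Let $m\ge n^\eps$ and $U=-T_3+bT_4+\sum_Hb_HT_H$, where $H$ runs over the connected cores with $5$ or $6$ edges, $b=\eta(1+O(\eta))$ and $b_H=O(\eta^2)$. Then $\var U=1/6+O(1/s)$. Put $F=\bar U/\sqrt{\var U}$, $\kappa=\ex F^3$ and $\varphi(t)=\ex e^{itF}$.

(a) $\kappa=6^{3/2}\big(-\tau^3/6+3\eta/(2n)\big)+O(s^{-4})$.

(b) $\varphi(t)=e^{-t^2/2}(1+\kappa(it)^3/6)+O(|t|(1+|t|)^Cs^{-7/2})$ for an absolute constant $C$.

(c) There is $c_0>0$ such that, for all fixed $\delta,K>0$, we have $\varphi(t)=O(n^{-K})$ when $n^\delta\le|t|\le c_0s^3$. If $pq=\Omega(1)$, this holds for $n^\delta\le|t|\le n^{8/5}$.
\end{thm}

\subsection{Theorem~\ref{thm:approx} for $m\ge n^\eps$}

Put $\beta=-6\beta_{C_3}=\eta^3(1+O(\eta))$, and write $\sum\beta_JU_J=\beta(U+R)$, where $U$ collects the connected cores with at most $6$ edges. Then $U$ is as in Theorem~\ref{thm:cf}, and $R=O_*(s^{-4})$ by Lemma~\ref{lem:moments}(b). Take $F$ and $\kappa$ from Theorem~\ref{thm:cf}, and let $\sigma=\beta\sqrt{\var U}$ and $Y_0=\exp(L_0+\beta\ex U)$. Since $1/n=pq/s^2$,
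\[
\kappa+3\sigma=6^{3/2}\Big(-\frac{\tau^3}6+\frac{3\eta}{2n}+\frac{\eta^3}{12}\Big)+O(s^{-4})=\gamma+O(s^{-4}).
\]
Part (b) is immediate. Part (c) follows from Esseen's smoothing inequality~\cite[XVI.3]{Fel} with cutoff $c_0s^3$, or $n^{8/5}$ if $pq=\Omega(1)$. We use Theorem~\ref{thm:cf}(b) for $|t|\le n^\delta$, with $\delta$ small, and Theorem~\ref{thm:cf}(c) for larger $|t|$.

For (a) we must show that rare graphs do not affect $\var Y$. We claim that
\begin{equation}\label{fourth}
\ex(Y/Y_0)^4=O(1).
\end{equation}
By Theorem~\ref{thm:expansion}, deleting two edges from a good graph destroys at most half of its perfect matchings. The switching in Lemma~\ref{lem:crude} therefore gives $\pr^*(H\subseteq G,\ G\mbox{ good})=O(p)\,\pr^*(H-e\subseteq G)$ for fixed $H$ and $e\in H$. By Lemma~\ref{lem:good} and induction, $\pr^*(H\subseteq G)=O(p^{e(H)})$. As $\eta|W_e|\le(A_e+p)/d$, we get $\ex^*|\beta_JU_J|=O(n^{v(J)-e(J)})=O(1)$. So for some constant $C$, we have $\pr^*(Y\le CY_0)\ge1/2$. This gives $\ex Y^4\le2(CY_0)^4$, which is \eqref{fourth}.

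W.o.p.\ $G$ is good, $|F|\le s^{1/10}$ and $|R|\le s^{-39/10}$. On this event,
\[
Y/Y_0=1+\sigma F+\sigma^2F^2/2+O(\sigma s^{-7/2}).
\]
By \eqref{fourth} and the Cauchy--Schwarz inequality, the same estimate holds in $L^2$ on the whole space. Hence $\ex Y/Y_0=1+\sigma^2/2+O(\sigma s^{-7/2})$ and $\var(Y/Y_0)=\sigma^2(1+O(s^{-7/2}))$. Part (a) and the variance formula follow.\qed

\subsection{Theorem~\ref{thm:approx} for $d\le n^\eps$}

Let $\Omega=\prod_{k=3}^7(1+\delta_k)^{Z_k}e^{-\lambda_k\delta_k}$. Its orthogonal projection on the span of the eight terms below is $P(Z)$, where
\[
P(y)=1+\sum_{k=3}^7\delta_k(y_k-\lambda_k)+\frac{\delta_3^2}2\big((y_3-\lambda_3)^2-y_3\big)+\delta_3\delta_4(y_3-\lambda_3)(y_4-\lambda_4).
\]
Thus, with $w_k=\lambda_k\delta_k^2=(d-1)^{-k}/(2k)$,
\[
\ex[\Omega P(Z)]=\ex P(Z)^2=N:=1+\sum_{k=3}^7w_k+\frac{w_3^2}2+w_3w_4 .
\]
Both $\ex\Omega^2=\exp(\sum_{k=3}^7w_k)$ and, by Theorem~\ref{thm:known}(a), $\ex Y^2/(\ex Y)^2$ equal $N+O(d^{-8})$.

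By Theorem~\ref{thm:GO}, the joint factorial moments of $X=(X_3,\dots,X_7)$ of order at most $4$ are those of $Z$, up to $d^{O(1)}/n$. Indeed, vertex-disjoint cycles give the main term, and a union of distinct cycles that are not vertex-disjoint has more edges than vertices. Conditionally on $G$ containing a given perfect matching, the same count gives Poisson moments with means $\lambda_k(1+\delta_k)$. Here the edges of a cycle inside and outside the matching are counted by the transfer matrix $\left(\begin{smallmatrix}d-2&1\\d-1&0\end{smallmatrix}\right)$, whose eigenvalues are $d-1$ and $-1$. These are also the means of the $Z_k$ under the density $\Omega$. So $\ex P(X)^2$ and $\ex[YP(X)]/\ex Y$ equal $N+d^{O(1)}/n$. For small $\eps$ we conclude that
\[
\|Y/\ex Y-P(X)\|_2+\|\Omega-P(Z)\|_2=O(d^{-4}).
\]
By Theorem~\ref{thm:known}(b) we may couple $X$ and $Z$ so that $\pr(X\ne Z)=O(d^{-4})$.

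Define $\sigma F=\sum_{k=3}^7\log(1+\delta_k)(Z_k-\lambda_k)$, with $\sigma>0$ chosen so that $\var F=1$. Then $\sigma^2\sim1/(6d^3)$ and $\var Y=\sigma^2(1+O(d^{-3}))(\ex Y)^2$. Also $\Omega=1+\sigma F+\sigma^2(F^2-1)/2+O_*(\sigma^3)$. So on $\{X=Z\}$, the difference in (a) equals a variable of $L^2$ norm $O(d^{-5/2})$, and (a) follows from Markov's inequality.

The variable $F$ is infinitely divisible, with $j$th cumulant $\sigma^{-j}\sum\lambda_k\log^j(1+\delta_k)$ for $j\ge2$. This gives (b) with $\kappa\sim-\sqrt6\,d^{-3/2}$, and so $\kappa+3\sigma\sim-\sqrt{3/2}\,d^{-3/2}\sim\gamma$. The classical Berry--Esseen theorem bounds the Kolmogorov distance of $F$ by $O(\sigma^{-3}\sum\lambda_k|\delta_k|^3)=O(d^{-3/2})$, which is (c).\qed

\subsection{Proof of Theorem~\ref{thm:co}}

Every $d$-regular graph is now good, since $\|sW\|\le2r$. Let $A'$ be the adjacency matrix of the complement, so that $\eta|W_e|\le(A'_e+q)/d$. Summing along a spanning forest gives $\beta_JU_J=O(n(r/n)^{e(J)})$ for every graph. Theorem~\ref{thm:expansion} then yields
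\[
Ye^{-L_0}=1+\sum\beta_JU_J+O(r^6/n^4).
\]
By Theorem~\ref{thm:GO} applied to the complement, $\|\beta_JU_J\|_2=O((r/n)^{e(J)})$, because a union of two copies of $J$ has at least as many edges as vertices. The triangle term is $\beta'(X+\mathrm{const})$ with $\beta'\sim d^{-3}$. Hence $Ye^{-L_0}=\mathrm{const}+\beta'(X+R)$, where the constant is $1+o(1)$ and $\|R\|_2=O(r^6/n)$. Finally, $\ex X$ and $\var X$ equal $\lambda+r^{O(1)}/n$, again by Theorem~\ref{thm:GO}.\qed

\section{Proof of Theorem~\ref{thm:expansion}}\label{sec:expansion}

Fix a good graph. Put $a=1/(n-1)$, $B=\eta W$ and $P=a(\J-I)+zB$ for $0\le z\le1$. The matrix $P$ is stochastic, with entries at most $1/d$. The rows of $B$ sum to zero and have $\ell^1$ norm at most $2$. Also $|B_{uv}|\le1/d$ and $\|B\|\le\theta$.

For an even set $S$, let $N_z(S)$ be the sum of $\prod_{e\in M}P_e$ over the perfect matchings $M$ of $K_n-S$. Then $Y=d^{n/2}N_1(\emptyset)$. For $z<1$ all $N_z(S)$ are positive, and we put $\rho(S)=N_z(S)/N_z(\emptyset)$. We will show that $\rho(S)$ is close to its Taylor polynomial at $z=0$. All sets $S$ below have bounded size.

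\subsection{The Taylor coefficients}

A \emph{diagram} is a multigraph in which some vertices, the roots, are mapped to $S$. Its value is $n^{-c}\sum\prod_{uv}B_{\phi(u)\phi(v)}$, summed over all maps $\phi$ of the other vertices to $[n]$, where $c$ counts the components without a root. Let $\D_k(S)$ consist of the bounded linear combinations of values of diagrams with $k$ edges.

\begin{lemma}\label{lem:decay}
Every element of $\D_k(S)$ is $O(1)$ and $O(n^{1-\eps\sqrt k/60})$.
\end{lemma}

\begin{proof}
A diagram with a non-root vertex of degree one has value zero, so assume there is none. Merge the roots, and let $x$ be the number of edges outside a spanning forest. Summing along the forest bounds the value by $O(d^{-x})$.

The edges split into at most $3x$ paths, possibly closed, whose inner vertices are non-roots of degree two. One of them has length $j\ge k/(3x)$. Summing over its inner vertices gives an entry of $B^j$, which is at most $\theta^j$ in absolute value, and the rest of the diagram contributes $O(n)$. Use the first bound if $x\ge\sqrt k$ and the second otherwise.
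\end{proof}

\begin{lemma}\label{lem:taylor}
For fixed $k\ge1$, we have $[z^k]\rho(S)\in\D_k(S)$ and $[z^k]\log N_z(\emptyset)\in n\D_k(\emptyset)$. Also $\rho(S)=O(1)$ at $z=0$. For $k\ge3$, the diagram $C_k$ contributes $(1+O(1/n))(-1)^k\operatorname{tr}B^k/(2k)$ to $[z^k]\log N_z(\emptyset)$.
\end{lemma}

\begin{proof}
Let $|S|=2j$. Choosing the edges that take their weight from $zB$, we get
\[
[z^k]\frac{N_z(S)}{N_0(\emptyset)}=\prod_{i=1}^{j+k}\frac1{1-2a(i-1)}\cdot\frac1{2^kk!}\sum B_{u_1v_1}\cdots B_{u_kv_k},
\]
where the $2k$ indices are distinct and lie outside $S$. We expand this expression in three steps.

First, remove distinctness by M\"obius inversion. This gives a sum over partitions of the $2k$ indices, in which a part of size $b$ is a vertex of weight $(-1)^{b-1}(b-1)!$. Second, write $1_{u\notin S}=1-\sum_{w\in S}1_{u=w}$ at each vertex, which turns some vertices into roots. Third, number the edges $j+1,\dots,j+k$, and let the numbers $1,\dots,j$ stand for $S$. Expand the $i$th factor of the product as a sum over words in $\{1,\dots,i-1\}$, with weight $2a$ per letter. Regard each letter $i'$ of this word as a \emph{link} between $i'$ and $i$.

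Call two objects connected if they are joined through shared vertices and links, treating $S$ as one object. The weights are multiplicative over the connected classes. By the exponential formula, $\log(N_z(\emptyset)/N_0(\emptyset))$ is the sum over structures with one class, and $\rho(S)$ is the sum over structures in which everything is connected to $S$.

A diagram with $c$ rootless components needs at least $c-1$ links in the first case and $c$ in the second. The link systems with at least $c$ links have total weight $O(n^{-c})$. This proves the first two assertions. For the last, $2^{k-1}(k-1)!$ partitions produce a $k$-cycle, each with weight $(-1)^k$.
\end{proof}

\subsection{Alternating paths}

Let $u,v\notin S$ be distinct, let $S'=S\cup\{u,v\}$, and fix a large integer $\ell$. Choose a random perfect matching $M$ of $K_n-S$ with probability proportional to its weight, and view it as a permutation matrix that fixes $S$. Define $M'$ in the same way from $S'$. Put $\tilde P=a\J+zB$. Since $B\J=\J B=0$,
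\begin{equation}\label{mix}
(M\tilde P)^\ell M=(an)^\ell\frac\J n+z^\ell(MB)^\ell M,\qquad
(\tilde PM')^\ell\tilde P=(an)^{\ell+1}\frac\J n+z^{\ell+1}(BM')^\ell B.
\end{equation}
The $(u,v)$ entries of the left sides are weighted counts of walks $u=x_0,\dots,x_{2\ell+1}=v$. Call a walk \emph{faulty} if it repeats a vertex or meets $S$. The other walks have expected total weights $\Sigma/\rho(S)$ and $\Sigma/\rho(S')$ respectively, with the same quantity
\[
\Sigma=\sum_{\rm paths}\rho(S\cup\{x_0,\dots,x_{2\ell+1}\})\prod_iP_{x_ix_{i+1}}.
\]

For fixed matchings, the faulty walks have weight $O(1/(nd))$, except that for $M$ we only claim $O(1/n)$ when $uv\in M$. To see this, fix the one or two positions at which a fault occurs. As $\ell$ is large, some long stretch of the walk avoids them. By the analogue of \eqref{mix} for this stretch, summing over its inner vertices gives at most $2/n$. What remains is a walk from $u$ and a walk from $v$, each of total weight $O(1)$.

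In these two walks, a vertex reached after a $\tilde P$-step takes any prescribed value with weight $O(1/d)$, given what precedes that step and the other walk. This covers visits to fixed points of the matching, and all repetitions other than a coincidence between $\{u,M(u)\}$ and $\{v,M(v)\}$. Such a coincidence means that $uv\in M$.

We have $\pr(uv\in M)\le\rho(S')/(d\rho(S))$. So \eqref{mix} gives
\[
n\Sigma=(1+O(1/d))\rho(S)+O(\rho(S')/d)\quad\mbox{and}\quad n\Sigma=(1+O(1/d))\rho(S').
\]
By induction on $|S|$, uniformly for $0\le z<1$,
\begin{equation}\label{apriori}
\rho(S)=1+O(1/d).
\end{equation}

We now keep the faulty walks exactly. Their expected weight, multiplied by $\rho(S)$ or $\rho(S')$, is a linear combination of values of $\rho$ on sets of size at most $|S|+2\ell+2$. A walk contributes $\rho$ at the union of $S$ and its vertices. Its coefficient is the product of $\tilde P$ over its $\tilde P$-steps and of $P$ over the distinct matching edges it uses. These coefficients are nonnegative, so by \eqref{apriori} and the last estimates they sum to $O(1/(nd))$. Eliminating $\Sigma$ gives an identity
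\begin{equation}\label{identity}
\rho(S')-\rho(S)=\mathcal K\rho+z^\ell\mathcal R .
\end{equation}
Here $\mathcal R$ is analytic at $z=0$ and is $O(n\theta^\ell)$ on $[0,1)$. The functional $\mathcal K$ is linear, and its coefficients are polynomials in $z$ whose absolute values sum to $O(1/d)$ on $[0,1)$. We have included in $\mathcal K$ the terms arising from $(an)^\ell-1$ and $(an)^{\ell+1}-1$.

\subsection{The contraction}

Fix $K$ with $\eps\sqrt K\ge600$, and then $\ell>K$ large enough for the above and for $n\theta^\ell\le n^{-8}$. Let $\hat\rho(S)$ be the Taylor polynomial of $\rho(S)$ of degree $K$.

We claim that $[z^k]\mathcal K\hat\rho\in n\D_k(S')$. Split the walks according to which positions coincide, remove the distinctness conditions by inclusion--exclusion, and expand each weight as $a+zB_e$. The walk is connected to the roots, so each rootless component created in this way is paid for by a factor $a$. Lemma~\ref{lem:taylor} now gives the claim.

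By \eqref{identity}, the polynomial $\hat\rho(S')-\hat\rho(S)-\mathcal K\hat\rho$ has no terms of degree at most $K$. By the claim and Lemma~\ref{lem:decay}, it is $O(n^{-8})$ on $[0,1]$. Let $D_k$ be the maximum of $|\rho(S)-\hat\rho(S)|$ over $|S|\le k$. Since $\rho(\emptyset)=\hat\rho(\emptyset)=1$, we obtain
\[
D_k=O(D_{k+2\ell}/d+n^{-8}),\qquad D_k=O(1)
\]
for every fixed $k$. A bounded number of iterations gives $D_2=O(n^{-8})$.

Now integrate $\frac d{dz}\log N_z(\emptyset)=\sum_eB_e\rho(e)$ over $[0,1)$. As $\sum|B_e|\le n$,
\[
\log N_1(\emptyset)=\log N_0(\emptyset)+\sum_{k=1}^{K+1}[z^k]\log N_z(\emptyset)+O(n^{-7}).
\]
Splitting maps according to their coincidences, we write the $k$th term as $\eta^k$ times a bounded combination of sums $U_H$ with $e(H)=k$. Lemma~\ref{lem:reduce} gives the expansion. A nonzero diagram with $k$ edges has at most $k$ vertices, so in degree $k$ only the diagram $C_k$ contributes to $\beta_{C_k}$. Higher degrees contribute $O(\eta^{k+1})$, and $1/n=O(\eta)$. Finally, an edge $e$ of $G$ lies in a fraction $\lim_{z\to1}\rho(e)/d=O(1/d)$ of the perfect matchings.\qed

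\section{Proof of Lemma~\ref{lem:moments}}\label{sec:moments}

Let $Q$ be a $4$-cycle of $K_n$, with edges numbered $1,2,3,4$ in cyclic order. Let $I^+$ indicate that $G\cap Q=\{1,3\}$, and $I^-$ that $G\cap Q=\{2,4\}$. In either case we call $Q$ \emph{alternating}, with state $+1$ or $-1$. Let $G^Q$ be the graph with the state reversed, or $G$ itself if $Q$ is not alternating. The map $G\mapsto G^Q$ preserves the uniform distribution. Expanding the indicators gives
\begin{equation}\label{Theta}
\Theta_Q:=\frac{I^+-I^-}{s^3}=\frac{W_1-W_2+W_3-W_4}n+\tau(W_1W_3-W_2W_4)+(W_1+W_3)W_2W_4-(W_2+W_4)W_1W_3 .
\end{equation}
Note that $\ex[\Theta_Qf]=0$ whenever $f$ does not depend on the edges of $Q$. Complementation changes only the sign of $W$, so in this section we assume $p\le1/2$.

\subsection{Part (a)}

Put $\nu(H)=n^{e(H)}\ex W^H$. Let $\nu_k$ be the maximum of $|\nu(H)|$ over graphs with at most $k$ edges, with $\nu_k=1$ for $k\le0$. We first prove the weak bound
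\begin{equation}\label{weak}
\nu_e=O((\theta s)^e).
\end{equation}
To each edge $f=ab$ of $H$ assign two sets of $\lfloor n/(3e)\rfloor$ vertices, all disjoint from each other and from $V(H)$. Let $y_f$ be the average of $n\Theta_Q$ over the cycles $Q=abc'c$, with $c$ in the first set, $c'$ in the second, and $f$ as edge $1$. Cycles assigned to different edges are edge-disjoint. So $\ex[\prod_{f\in T}y_f\prod_{f\notin T}W_f]=0$ for every nonempty $T\subseteq E(H)$, and hence
\[
\ex W^H=\ex\prod_f(W_f-y_f).
\]
W.o.p.\ $\|W\|=O(\theta s)$, and the rows of $W$ have length at most $1$. So the averages of $W_{cc'}$, $W_{ac}W_{cc'}$ and $W_{ac}W_{cc'}W_{c'b}$ are $O(\theta s/n)$, $O(\theta s/n^{3/2})$ and $O(\theta s/n^2)$ respectively. The average of $W_{ac}$ is $O(\theta s/n)$ w.o.p., by the hypergeometric tail bound. The same bounds hold with the roles of $a$ and $b$ exchanged. By \eqref{Theta}, w.o.p.
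\[
|W_f-y_f|=O(\theta(|W_f|+s/n))=O(\theta(A_f+p)/s).
\]
Lemma~\ref{lem:crude} now gives \eqref{weak}.

Next we find a recursion. Suppose that $H$ has an edge $ab$ with $b$ a leaf. Average over the position of $b$, and use the zero row sum at $a$ and then \eqref{square}. This gives
\[
\nu(H)=-\sum_{f\ni a,\ f\ne ab}\nu(H-ab-f)+O(\nu_e/s).
\]
For an arbitrary edge $ab$, take new vertices $c,c'$ and use $\ex[\Theta_QW^{H-ab}]=0$ with $Q=abc'c$. Writing $H^-=H-ab$, we get
\[
\nu(H)=\nu(H^-+ac)+\nu(H^-+bc')-\nu(H^-+cc')+O(\nu_{e+1}/s+\nu_{e+2}/s^2).
\]
The three graphs on the right have leaves, so
\begin{equation}\label{rec}
\nu(H)=-\sum_{f\text{ adjacent to }ab}\nu(H-ab-f)+O(\nu_{e+1}/s+\nu_{e+2}/s^2).
\end{equation}
Suppose that $\nu_e=O(1+\theta^j(\theta s)^e)$ for all $e$, as \eqref{weak} asserts for $j=0$. Then \eqref{rec} and induction on $e$ give the same bound with $j+1$ in place of $j$. Taking $j$ large shows that $\nu_e=O(1)$. Now (a) follows from \eqref{rec} by induction.\qed

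\subsection{Part (b)}

By \eqref{square} and (a), a simple graph $J$ with edge multiplicities $k_f\ge1$ satisfies
\begin{equation}\label{multi}
\ex\prod_{f\in J}W_f^{k_f}=O\big(n^{-e(J)}s^{-\sum_f(k_f-2)_+}\big).
\end{equation}
Expand an even moment of the restricted sum, and fix the way in which the copies of $H$ overlap. Their union $J$ has minimum degree at least $2$, so $n^{v(J)-e(J)}\le s^{-\sum_u(\deg u-2)}$. The contribution of this overlap type is therefore $O(\prod_u\rho_us^{-x_u})$. Here $\rho_u$ is the least $\rho_v$ among the vertices $v$ mapped to $u$, and
\[
x_u=\deg u-2+\tfrac12\sum_{f\ni u}(k_f-2)_+ .
\]
Suppose that $j$ vertices, of degrees $d_1,\dots,d_j$ in $H$, are mapped to $u$. Then $x_u\ge\frac12\sum(d_i-2)+(j-2)_+$. Also $\rho_us^{-(j-2)_+}$ is at most the product of $\sqrt{\rho_v}+1/s$ over these $j$ vertices. Since $\frac12\sum_{v\in H}(\deg v-2)=e-v(H)$, the bound follows.\qed

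\subsection{A law of large numbers}

We record one more consequence of (a). A \emph{pattern} $\iota$ requires a set $E_\iota$ of edges to be present and a disjoint set $E'_\iota$ to be absent. It \emph{meets} an edge set if $E_\iota\cup E_\iota'$ does.

\begin{lemma}\label{lem:lln}
Let $m\ge n^\eps$ and $p\le1/2$. Consider a family of patterns in which $|E_\iota|$ and $|E'_\iota|$ are fixed constants. Let $Z$ count those occurring in $G$, and let $\mu$ be the expected number occurring in $\G(n,p)$. Suppose that $1/s\le\xi\le1$, and that $\sum_{\iota\text{ meets }S}p^{|E_\iota\setminus S|}=O(\xi^2\mu)$ for all edge sets $S$ of bounded size. Then $Z-\mu=O_*(\xi\mu)$.
\end{lemma}

\begin{proof}
Expand an even moment of $Z-\mu$ over tuples of patterns. Suppose that $j$ patterns in a tuple meet no other. Each of their centred indicators is a polynomial in the variables $A_f-p$ with no constant term. By Lemma~\ref{lem:moments}(a), a product of $i$ distinct such variables has expectation $O((p/s)^i)$. So the tuple contributes $O(s^{-j}p^{|\bigcup E_\iota|})$. At least half of the other patterns meet an earlier one. Summing over the patterns in order, each of these gives $O(\xi^2\mu)$, and every remaining pattern gives $O(\mu)$.
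\end{proof}

\section{Proof of Theorem~\ref{thm:cf}}\label{sec:cf}

Let $\V$ be the class of variables $\mathrm{const}+\sum\alpha_JU_J$, where $J$ runs over cores of bounded size and $\alpha_J=O(1)$. Thus $\bar V=O_*(1)$ for $V\in\V$. A polynomial in $\tau$ and $1/n$ has \emph{order} at least $j$ if each of its monomials $\tau^bn^{-a}$ has $b+2a\ge j$. Its value is then $O(s^{-j})$. Call a core \emph{basic} if it is connected and has no bridge. All cores occurring in $U$ are basic.

\subsection{The switching operators}

Write $\nabla_Qf=f(G^Q)-f(G)$, and define
\[
\LL f=\frac1{ns^2}\sum_Q\nabla_Qf,\qquad \Gamma(f,g)=\frac1{2ns^2}\sum_Q\nabla_Qf\,\nabla_Qg,
\]
summing over the $4$-cycles of $K_n$. Then $\ex\LL f=0$ and $\ex[(-\LL f)g]=\ex\Gamma(f,g)$.

Let $\partial_Qf$ be $s$ times the difference between the values of $f$ with $Q$ put in states $+1$ and $-1$. The two values of $W_e$ have difference $1/s$, sum $\tau$ and product $-1/n$. Hence $\partial_QW^H=\omega W^{H\setminus Q}$, where $\omega=\pm1$ if $H\cap Q$ is one edge, $\omega=\pm\tau$ if it is two opposite edges, $\omega=\pm1/n$ if it is three edges, and $\omega=0$ otherwise. With $\Psi_Q=(I^++I^-)/s^4$,
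\begin{equation}\label{ops}
-\LL f=\frac1n\sum_Q\Theta_Q\,\partial_Qf,\qquad \Gamma(f,g)=\frac1{2n}\sum_Q\Psi_Q\,\partial_Qf\,\partial_Qg .
\end{equation}
For $M\subseteq Q$, write the coefficient of $W^M$ in $\Theta_Q$ or $\Psi_Q$ as $w(M)n^{2-c(M)}$, where $c(M)$ counts components on $V(Q)$. Direct expansion gives the following values of $w(M)$.
\[
\begin{array}{c|cccccc}
M&\emptyset&\mbox{one edge}&\mbox{two adjacent}&\mbox{two opposite}&\mbox{three}&\mbox{four}\\\hline
\Theta_Q&0&\pm1&0&\pm\tau&\pm1/n&0\\
\Psi_Q&2&\tau&-2/n&\tau^2+2/n&-\tau/n&2/n
\end{array}
\]

\begin{lemma}\label{lem:ops}
Let $H$ be a basic core and $H'$ any core.

(a) $-\LL T_H-e(H)T_H\in s^{-2}\V$.

(b) $\Gamma(T_H,U_{H'})=\mathrm{const}+\sum\alpha_JU_J$, summed over cores. Each $\alpha_J$ is a polynomial in $\tau$ and $1/n$ whose parity in $\tau$ is that of $e(H)+e(H')-e(J)$. It has order at least $1$, and at least $2$ if $J$ is a cycle.

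In particular, for $V\in\V$ the variable $\Gamma(T_H,V)$ lies in $s^{-1}\V$, has mean $O(1)$, and differs from its mean by $O_*(s^{-2})$.
\end{lemma}

\begin{proof}
Expand \eqref{ops} into monomials, and group them by $M$ and by the relative positions of $Q$, $H$ and $H'$. Each group, or \emph{term}, is a multiple of $U_J$. The multigraph $J$ contains all vertices involved, and its edges are those of $M$, $H\setminus Q$ and, in (b), $H'\setminus Q$.

Let $g$ be $c(M)$ minus the number of components of $J$ that meet $Q$. The other components of $J$ occur only in (b), and number at most $c(H')-1$. So the coefficient of $U_J$ is a rational multiple of $w(M)n^{-g}$, times the factors $\omega$, times a nonnegative power of $1/n$. Lemma~\ref{lem:reduce} and the table give the parity claim. It remains to examine terms of order less than $2$, which all have $g=0$. We use the fact that each edge of $H\cap Q$ lies on a cycle of $H$.

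(a) Let $M=\{e\}$. If $H\cap Q$ is one edge or two opposite edges, and contains an edge other than $e$, then a cycle through that edge forces $g\ge1$. So only $H\cap Q=\{e\}$ matters. These terms sum to $(1+O(1/n))e(H)T_H$, since $e$ lies in $n^2+O(n)$ such cycles $Q$.

Let $M$ be two opposite edges. Only $|H\cap Q|=1$ matters. Then $g=0$ forces $J$ to be $H$ together with an isolated edge, and (R3) supplies a factor $1/n$.

(b) Here only $|M|\le1$ matters. A cycle of $H$ through an edge of $H\cap Q$ contains a path of $H\setminus Q$ between two vertices of $Q$. So $g=0$ forces $M=\{e\}$, and the order is at least $1$. If it is exactly $1$, then $H\cap Q=\{e\}$ and $H'\cap Q$ is a single edge $f$. In particular $J\supseteq H$.

If $H'-f$ shares an edge with $H$, that edge lies on a cycle of $J$, and (R2) raises the order. Otherwise $\cyc(J)\ge2$. Indeed, if $f$ lies on a cycle of $H'$, then $f=e$ and that cycle lies in $J$. If $f$ is a bridge of $H'$, then $H'-f$ contains a cycle. Now apply Lemma~\ref{lem:reduce}.

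The last assertion follows from (a), (b) and Lemma~\ref{lem:moments}(b).
\end{proof}

\subsection{The variance and the third moment}

Let $T_\diamond=T_H$ for $H$ the graph $K_4$ minus an edge.

\begin{lemma}\label{lem:cov}
For fixed $k$, $\var T_k=1/(2k)+O(1/s)$, and $\cov(T_k,U_J)=O(s^{-2})$ for every core $J\ne C_k$. Moreover, $\cov(T_3,T_\diamond)=-2/n+O(s^{-3})$.
\end{lemma}

\begin{proof}
By \eqref{multi}, pairs of copies whose union is $J'$ contribute $O(n^{v(J')-e(J')})$ to the expectation of a product. In $\ex T_k^2$, identical cycles give $1/(2k)+O(1/s)$. Disjoint cycles give $(\ex T_k)^2+O(1/s)$, as $\mu$ is multiplicative over components. The rest give $O(1/n)$.

The covariance is $O(1/n)$ if $J$ is disconnected, and also if $e(J)>v(J)$. For $J=C_l$, the symmetry of $\LL$ and Lemma~\ref{lem:ops}(a) give $(k-l)\cov(T_k,T_l)=O(s^{-2})$.

In $\ex[T_3T_\diamond]$ only two kinds of union have $e-v=1$. If the triangle is one of the two in the copy of $K_4$ minus an edge, we get $2n^4\cdot n^{-3}\cdot n^{-2}(-1+O(1/s))$. Disjoint copies give $O(1/(ns))$, since then $\mu=0$. Finally, $\ex T_3\,\ex T_\diamond=O(1/(ns))$.
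\end{proof}

In particular $\var U=1/6+O(1/s)$.

\begin{lemma}\label{lem:33}
We have
\[
\Gamma(T_3,T_3)=\frac\tau4T_\diamond+\Big(\frac{3\tau^3}2+\frac{3\tau}n\Big)T_3+\frac4nT_4+V,
\]
where $V\in s^{-2}\V$ and every cycle has coefficient $O(s^{-4})$ in $V$.
\end{lemma}

\begin{proof}
Now number the \emph{vertices} of $Q$ cyclically, and put $P_{ij}=\sum_{y\notin V(Q)}W_{iy}W_{yj}$. Then $\partial_QT_3=P_{12}-P_{23}+P_{34}-P_{41}$. Summing over ordered quadruples of distinct vertices,
\[
\Gamma(T_3,T_3)=\frac1{4n}\sum\Psi_Q\big(P_{12}^2-2P_{12}P_{14}+P_{12}P_{34}\big).
\]
Each product is a sum over two vertices $y,y'$. We use the notation of the proof of Lemma~\ref{lem:ops}. By Lemma~\ref{lem:reduce}, a term can be absorbed in $V$ if its order is at least $4$, or if its order is at least $2$ and $\cyc(J)\ge2$. This disposes of all terms with $g\ge2$. Except in $P_{12}^2$ with $y=y'$, we have $g+\cyc(J)\ge2$, so it also disposes of $|M|\ge2$. The remaining terms with $y\ne y'$ are as follows, up to factors $1+O(1/n)$.
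\begin{itemize}
\item In $P_{12}^2$, the set $M=\{12\}$ gives $\tau T_\diamond/4$, and $M=\emptyset$ gives $U_{C_4}/(2n)=4T_4/n$. Any other single edge gives a term of order $3$, in which a $4$-cycle has a pendant or isolated edge. Removing that edge creates a chord or raises the order.
\item In $P_{12}P_{14}$ we have $M=\{12\}$ or $\{14\}$, each with coefficient $-\tau/(2n)$. In $P_{12}P_{34}$ we have $M=\{12\}$ or $\{34\}$, each with coefficient $\tau/(4n)$. In all four cases $J$ is a triangle with a path of length two, attached to it or disjoint from it. Applying (R3) at the end of the path, and then (R2), leaves $-U_{C_3}$ and terms that can be absorbed. The total is $\tau U_{C_3}/(2n)=3\tau T_3/n$.
\end{itemize}
Let $y=y'$. In $P_{12}P_{34}$, $|M|\le1$ implies $g\ge2$. In $P_{12}P_{14}$, the remaining terms have order $3$ and a double edge $1y$ on a cycle, so (R2) raises the order.

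In $P_{12}^2$, the term with $M=\emptyset$ is constant by regularity. For other $M$ we write
\[
W_{1y}^2W_{2y}^2=\tau^2W_{1y}W_{2y}+\frac\tau n(W_{1y}+W_{2y})+\frac1{n^2}.
\]
After summation over $y$, the three parts raise the order of $w(M)$ by at least $2$, $3$ and $2$. So only the first and third matter, and only for $|M|=1$. The third is then a multiple of $\sum_eW_e=0$. The first has $g\ge1$ unless $M=\{12\}$, when it gives $\tau^3U_{C_3}/4=3\tau^3T_3/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cf}(a)]
Let $H$ be basic, and write $-\LL T_H=e(H)\bar T_H+R_H$. For $V,V'\in\V$, the symmetry between $G$ and $G^Q$ gives
\begin{equation}\label{third}
e(H)\ex[\bar T_H\bar V\bar V']=\cov(\Gamma(T_H,V),V')+\cov(\Gamma(T_H,V'),V)-\ex[R_H\bar V\bar V'].
\end{equation}
So this third moment is $O(s^{-2})$. Consequently the last term of \eqref{third} is $O(s^{-4})$ when $V$ is a combination of basic graph sums. By \eqref{third} and Lemmas~\ref{lem:cov} and~\ref{lem:33},
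\[
\ex\bar T_3^3=\frac23\Big(-\frac\tau{2n}+\frac{\tau^3}4+\frac\tau{2n}\Big)+O(s^{-4})=\frac{\tau^3}6+O(s^{-4}).
\]
Applying \eqref{third} to $\ex[\bar T_3^2\bar T_4]$ with $H=C_3$ and with $H=C_4$, and eliminating $\cov(\Gamma(T_3,T_4),T_3)$, gives
\[
\ex[\bar T_3^2\bar T_4]=\cov(\Gamma(T_3,T_3),T_4)+O(s^{-4})=\frac1{2n}+O(s^{-3}).
\]
All other terms of $\ex\bar U^3$ carry a factor $O(\eta^2)$, so they are $O(s^{-4})$.
\end{proof}

\subsection{Low frequencies}

Write $F=\sum c_H\bar T_H$, and put $F^\circ=\sum c_HT_H/e(H)$. By Lemma~\ref{lem:ops}(a), $-\LL F^\circ=F+R$, where $R\in s^{-2}\V$ and $\ex R=0$. Define
\[
\Lambda V=\Gamma(F^\circ,V),\qquad V_1=\Lambda F,\quad V_2=\Lambda V_1,\quad V_3=\Lambda V_2 .
\]
By Lemma~\ref{lem:ops}, $V_j\in s^{-j}\V$ and $\bar V_j=O_*(s^{-j-1})$. Note that $\ex\Lambda V=\ex[(F+R)\bar V]$. In particular, $\ex V_1=1+\ex[FR]$ and $\ex V_2=O(s^{-2})$. By \eqref{third} we have $\ex[RF^2]=O(s^{-4})$, so
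\[
\kappa=2\cov(V_1,F)-\ex[RF^2]=2\ex V_2+O(s^{-4}).
\]

We also claim that $\ex V_3=O(s^{-4})$. Up to this error, $\ex V_3$ is a bounded multiple of $\cov(T_3,\Gamma(T_3,\Gamma(T_3,T_3)))$. By Lemma~\ref{lem:cov}, only the coefficient of $T_3$ in the second argument matters. By Lemma~\ref{lem:ops}(b), this coefficient has order at least $3$ and is even in $\tau$. So it has order at least $4$.

Let $\approx$ denote equality up to $O((1+|t|)^Cs^{-7/2})$, for some absolute constant $C$. We show that for $h\in\V$ with $\ex h=O(1)$,
\begin{equation}\label{stein}
\ex[(F+R)he^{itF}]\approx\ex[(\Lambda h)e^{itF}]+it\,\ex[V_1he^{itF}].
\end{equation}
The left side equals $\ex\Gamma(F^\circ,he^{itF})$. Write $\langle f\rangle=(f(G)+f(G^Q))/2$. The product rule and the trapezoidal rule give
\[
\nabla_Q(he^{itF})=\langle e^{itF}\rangle\nabla_Qh+it\langle he^{itF}\rangle\nabla_QF+O\big(t^2|\nabla_Qh||\nabla_QF|^2+|t|^3\langle|h|\rangle|\nabla_QF|^3\big).
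\]
By symmetry, the first two terms produce the right side of \eqref{stein}.

For the error, note that a copy of a core affected by $Q$ has two vertices in $Q$. Lemma~\ref{lem:moments}(b), applied to $G$ and to $G^Q$, gives $\nabla_Qh,\nabla_QF=O_*(s^{-2})$. Their maxima over $Q$ are therefore $O_*(s^{-7/4})$. Also
\[
\frac1{2ns^2}\sum_Q|\nabla_QF^\circ||\nabla_QF|\le\sqrt{\Gamma(F^\circ,F^\circ)\Gamma(F,F)}=O_*(1).
\]
This proves \eqref{stein}.

Put $\chi_V(t)=\ex[\bar Ve^{itF}]$. Taking $h=1$, and then $h=\bar V$ with $\bar V=O_*(s^{-2})$, we obtain
\begin{align}
\varphi'+t\varphi&\approx-t\,\ex[FR]\varphi-i\chi_R-t\chi_{V_1},\label{ode1}\\
\chi_V'+t\chi_V&\approx i\,\ex[\Lambda V]\varphi+i\chi_{\Lambda V}.\label{ode2}
\end{align}
If $y'+ty=f$ and $y(0)=0$, then $|y(t)|\le|t|\max_{|t'|\le|t|}|f(t')|$. So \eqref{ode1} first gives $\varphi=e^{-t^2/2}+O((1+|t|)^Cs^{-2})$. Then \eqref{ode2}, with $V=R,V_2,V_1$ in turn, gives
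\[
\chi_R\approx it\,\ex[FR]e^{-t^2/2},\qquad\chi_{V_2}\approx0,\qquad\chi_{V_1}\approx it\frac\kappa2e^{-t^2/2}.
\]
Substituting in \eqref{ode1} yields $\varphi'+t\varphi\approx-it^2\kappa e^{-t^2/2}/2$. Integrating once more proves Theorem~\ref{thm:cf}(b).\qed

\subsection{High frequencies}

Only the absolute values of the coefficients of $F$ matter here, so we may assume $p\le1/2$. We may also assume that $\delta$ is small.

We will choose two random families $\X,\Y$ of alternating $4$-cycles, all edge-disjoint. Conditionally on the families and on all other edges, their states $\xi_Q$ ($Q\in\X$) and $\zeta_{Q'}$ ($Q'\in\Y$) will be independent uniform signs. Moreover, we will have
\begin{equation}\label{bilinear}
tF=f_1(\xi)+f_2(\zeta)+\vartheta\sum_{Q,Q'}a_{QQ'}\xi_Q\zeta_{Q'}+R,\qquad R=O_*(n^{-c}),
\end{equation}
with $c>0$ fixed. Here $f_1$, $f_2$ and $a_{QQ'}$ are determined by the conditioning, and $R$ is a polynomial of bounded degree in the signs with coefficients $n^{O(1)}$.

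Let $\zeta'$ be an independent copy of $\zeta$, and put $S_Q=\vartheta\sum_{Q'}a_{QQ'}(\zeta_{Q'}-\zeta'_{Q'})$. By the Cauchy--Schwarz inequality,
\[
|\varphi(t)|^2\le\ex\Big|\ex_\xi\exp\Big(i\sum_Q\xi_QS_Q+iR(\xi,\zeta)-iR(\xi,\zeta')\Big)\Big|.
\]
Replace $\exp(iR(\xi,\zeta)-iR(\xi,\zeta'))$ by a Taylor polynomial of large fixed degree, at a cost of $O(n^{-2K})$. Each resulting monomial involves boundedly many $\xi_Q$, and every other $\xi_Q$ contributes a factor $\cos S_Q$. Thus
\begin{equation}\label{decouple}
|\varphi(t)|^2\le n^{O(1)}\,\ex\exp\Big(-\frac12\sum_Q\sin^2S_Q\Big)+O(n^{-2K}).
\end{equation}
It suffices to make the last expectation smaller than every power of $n$.

\subsubsection{The range $n^\delta\le|t|\le c_0s^3$}

Define $\rho$ by $\rho^3t^2=n^\delta$, and put $k=\rho d$. Then $\rho\le n^{-\delta/3}$ and $k=\Theta(\rho s^2)=\Omega(n^{\delta/3})$. Fix disjoint sets $D_0,D_1,D_2$ of size $2\lceil\rho n/2\rceil$, and split $D_0$ into pairs, called \emph{rows}.

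Independently for each row $\{u,v\}$ and each $j\in\{1,2\}$, take a uniformly random maximum pairing between $(N(u)\setminus N(v))\cap D_j$ and $(N(v)\setminus N(u))\cap D_j$. A pair $w,\tilde w$ gives the alternating cycle $uwv\tilde w$. Put it in $\X$ if $j=1$, and in $\Y$ if $j=2$. Reversing the state of a chosen cycle does not change the probability of choosing these families. So the states are conditionally independent and uniform.

A triangle with an edge from each family has both edges at one vertex of $D_0$. Hence \eqref{bilinear} holds with $|\vartheta|=\Theta(|t|/s^3)$, where $a_{QQ'}=0$ for cycles in different rows, and
\[
a_{QQ'}=\pm(A_{wz}-A_{w\tilde z}-A_{\tilde wz}+A_{\tilde w\tilde z})\quad\mbox{for }Q=uwv\tilde w,\ Q'=uzv\tilde z .
\]
We let $R$ collect the copies of cores other than $C_3$ that meet all three sets $D_j$. By Lemma~\ref{lem:moments}(b), $R=O_*(|t|\rho^{3/2}/s)=O_*(n^{\delta/2}/s)$.

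Let $E_i$ count the nonzero $a_{QQ'}$ in row $i$. Choose $c_0$ so that $32\vartheta^2\le1$. In a bipartite graph with at least two edges, some non-isolated vertex is incident with at most half of them. So we can discard cycles one at a time, absorbing their states in the conditioning, until the number $E_i'$ of nonzero coefficients left in row $i$ satisfies
\[
\min\{\vartheta^2E_i,1/128\}\le\vartheta^2E'_i\le1/32 .
\]

Let $Z=\sum S_Q^2$, summed over the remaining $Q$ in row $i$, and average over $\zeta$ and $\zeta'$ only. Then $2\vartheta^2E_i'\le\ex Z\le1/4$ and $\ex Z^2\le3(\ex Z)^2$. As $Z-Z^2/3\le\sum\sin^2S_Q\le Z$, the row contributes a factor at most $1-\ex Z/4$ to \eqref{decouple}. The rows use different signs. So it remains to bound $\ex\exp(-c\sum_i\min\{\vartheta^2E_i,1\})$ for a constant $c>0$.

W.o.p.\ $G$ has the following three properties.
\begin{itemize}
\item[(i)] Every vertex has $O(k)$ neighbours in $D_1\cup D_2$. This follows from the hypergeometric tail bound.
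\item[(ii)] For every row $\{u,v\}$, at most $L=n^{\delta/10}(1+k^2p)$ edges join $(N(u)\cup N(v))\cap D_1$ to $(N(u)\cup N(v))\cap D_2$. Indeed, this count is $O_*(1+k^2p)$ by Lemma~\ref{lem:crude}. In a moment calculation, each successive edge contributes $O(k^2p)$, $O(kp)$ or $O(1)$, according as it has two, one or no new ends.
\item[(iii)] There are $\Omega(k^5)$ choices of a row $\{u,v\}$ with $u<v$, of $w,\tilde w\in D_1$ and of $z,\tilde z\in D_2$, such that $uw,uz,v\tilde w,v\tilde z,wz$ are present and $u\tilde w,u\tilde z,vw,vz,w\tilde z,\tilde wz$ are absent. This follows from Lemma~\ref{lem:lln}. Counting the row as one vertex, any $j$ of the five vertices span at most $j$ required edges, so we may take $\xi=1/k+1/s$.
\end{itemize}
Fix such a graph. By (i), a choice in (iii) has $w,\tilde w$ paired and $z,\tilde z$ paired with probability $\Omega(k^{-2})$, and then $a_{QQ'}\ne0$. Hence $\sum_i\ex(E_i\mid G)=\Omega(k^3)$. By (ii), $E_i\le L$, so
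\[
\sum_i\ex\big(\min\{\vartheta^2E_i,1\}\mid G\big)=\Omega\big(k^3\min\{\vartheta^2,1/L\}\big)=\Omega(n^{\delta/5}).
\]
Given $G$, the $E_i$ are independent. The required expectation is therefore $\exp(-\Omega(n^{\delta/5}))$ on this event, which completes this range.

\subsubsection{The range $c_0s^3\le|t|\le n^{8/5}$ when $pq=\Omega(1)$}

Here the triangle count is too coarse, and we use $4$-cycles. Fix $N=\lfloor n^{1/10}\rfloor$ vertex-disjoint $4$-cycles of $K_n$, and let $\Y$ consist of the alternating ones. On the other vertices fix $N'=\Theta(n^2)$ edge-disjoint $4$-cycles, and let $\X$ consist of the alternating ones.

No triangle contains an edge from each family, and a $4$-cycle that does has them as opposite edges. So \eqref{bilinear} holds with $|\vartheta|=\Theta(|t|n^{-5/2})$ and
\[
a_{QQ'}=\sum_{wz\in Q}\ \sum_{uv\in Q'}\pm\big((A_{uw}-p)(A_{vz}-p)+(A_{uz}-p)(A_{vw}-p)\big).
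\]
We let $R$ collect the copies of cores with $5$ or $6$ edges that have at least two vertices on the first $N$ cycles. By Lemma~\ref{lem:moments}(b), $R=O_*(|t|\eta^2N/n)=O_*(n^{-3/10})$.

In $\G(n,p)$, for fixed $Q$, the $N$ variables $a_{QQ'}$ have mean zero and variance $32p^2q^2$. They are independent of each other and of the edges of $Q$. Split each product $a_{QQ'}a_{QQ''}$ into patterns. For fixed $Q'$ and $Q''$, an edge meets the patterns of only $O(n)$ cycles $Q$. So Lemma~\ref{lem:lln} shows that w.o.p., for all $Q'$ and $Q''$,
\[
\sum_{Q\in\X}a_{QQ'}a_{QQ''}=N'\big(64p^4q^4\,1_{Q'=Q''}+O(n^{-1/4})\big).
\]
The same lemma gives $|\Y|=\Omega(N)$ w.o.p., and then $\|\zeta-\zeta'\|^2=\Omega(N)$ w.o.p. Since $|S_Q|=O(|\vartheta|N)=o(1)$ and $N=o(n^{1/4})$, we conclude that w.o.p.
\[
\sum_Q\sin^2S_Q=\Omega\Big(\sum_QS_Q^2\Big)=\Omega(\vartheta^2N'N)=\Omega(N).
\]
By \eqref{decouple}, this completes the proof of Theorem~\ref{thm:cf}(c).\qed

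\section{Future research}

When $p\to p_0$ we have shown that $\Delta=o(n^{-3/2})$, but we have not found its order. We have also not determined the leading constant in $\Delta$ when $p\to0$ or $p\to1$. For small $n-d$, Theorem~\ref{thm:co} shows that this constant must account for the lattice structure of the triangle count.

Most of the proof of Theorem~\ref{thm:cf} uses only that the triangle term dominates. An analogue of Theorem~\ref{thm:expansion} would therefore be the main step towards rates for the other counts in Gao's conjectures, such as Hamilton cycles and matchings of a given size.

\end{document}
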